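\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cH}{\mathcal H}

\title{A Short Elementary Lower Bound for the Erd\H{o}s--Lov\'asz Cover Number Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $g(r)$ for the least size of an intersecting $r$-uniform hypergraph
that cannot be covered by fewer than $r$ vertices.  Sivashankar recently
showed that $g(r)\ge 3r-4$ and, using Kahn's hypergraph edge-colouring
theorem, that $g(r)\ge((41-\sqrt{19})/12-o(1))r\approx 3.053r$.  We derive
both bounds from one optimal packing by short exchange arguments.  The proof
needs neither Kahn's theorem nor any other outside result, and it gives the
slightly stronger estimate $g(r)\ge 46r/15-O(1)\approx 3.067r$.
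\end{abstract}

\maketitle

\section{Introduction}

The \emph{cover number} $\tau(\cH)$ of a hypergraph $\cH$ is the least size
of a vertex set that meets all of its edges.  If $\cH$ is $r$-uniform and
\emph{intersecting}, that is, it has no two disjoint edges, then
$\tau(\cH)\le r$.  Let $g(r)$ denote the fewest edges with which equality is
possible.

Erd\H{o}s and Lov\'asz~\cite{EL} introduced this function and showed that
$g(r)\ge 8r/3-3$, and Kahn~\cite{KahnELII} established the upper bound
$g(r)=O(r)$; see Bar\'at~\cite{Barat} for small values.  The lower bound stood
until Sivashankar~\cite{Siv} proved that $g(r)\ge 3r-4$ for all $r$ and that
\begin{equation}\label{eq:siv}
  g(r)\ge\left(\frac{41-\sqrt{19}}{12}-o(1)\right)r.
\end{equation}
His proof of~\eqref{eq:siv} rests on Kahn's edge-colouring
theorem for hypergraphs of small codegree~\cite{KahnList}, a deep application
of the semi-random method.  We give a self-contained proof of the following.

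\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $r\ge1$,
\begin{enumerate}
\item[(i)] $g(r)\ge 3r-4$;
\item[(ii)] $g(r)\ge \frac{46}{15}r-C$.
\end{enumerate}
\end{theorem}

As $46/15=(41-4.2)/12$ and $4.2<\sqrt{19}$, part~(ii)
implies~\eqref{eq:siv}.  We do not try to make $C$ small; the proof allows
$C=3\cdot10^9$.

After peeling off vertices of degree at least $5$, we pack the remaining
edges into triples and quadruples that have a common vertex.  We do not look
for the packing that gives the smallest cover.  Instead we maximize a total
value in which a triple counts $3$ and a quadruple counts $11$.  Distributing
weights over the $r$ vertices of an unpacked edge then yields one inequality,
Lemma~\ref{lem:count}, with a correction term for the triples and another for
the quadruples.  Bounding the first proves part~(i), and bounding the second
as well proves part~(ii).

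Several ingredients come from~\cite{Siv}: the peeling, the treatment of edges
as points, and the plan of proving part~(i) through
inequality~\eqref{eq:target} by exchanging one triple for two.  In
particular, Lemma~\ref{lem:triple} is a directed variant, with a shorter
proof, of the coloured-graph claim in that paper.  What is new is the choice
of packing, the weighting, and the quadruple exchange of
Lemma~\ref{lem:quad}.  Together they replace the passage to a linear
subhypergraph, the appeal to Kahn's theorem, and the final optimization
in~\cite{Siv}.  Local exchanges and modified objective functions are familiar
from approximation algorithms for set cover~\cite{DF,LY}, and the random
colouring in Lemma~\ref{lem:quad} is the colour-coding device of Alon, Yuster
and Zwick~\cite{AYZ}.

\section{The Packing Reduction}

Fix an intersecting $r$-uniform hypergraph $\cH$ with $m$ edges and
$\tau(\cH)=r$.  We call its edges \emph{points}, and we call a set of points a
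\emph{star} if they have a common vertex.  Any two points form a star, and
subsets of stars are stars.  \emph{Triples} and \emph{quadruples} are stars of
sizes $3$ and $4$.

Remove disjoint stars of size $5$ for as long as possible.  Say that $k$ are
removed, and let $J$ be the set of remaining points.  A \emph{packing} is a
family of disjoint triples and quadruples in $J$.  Its \emph{value} is $3$ for
each triple plus $11$ for each quadruple.  Fix a packing $M$ of maximum value,
with $t$ triples and $a$ quadruples.  Let $T$ be the union of its triples and
$Q$ the union of its quadruples, and put $U:=J\setminus(T\cup Q)$ and
$u:=|U|$.  One vertex covers each of the chosen stars, and the points of $U$
can be covered two at a time, so
\begin{equation}\label{eq:basic}
  m=5k+4a+3t+u,\qquad r\le k+a+t+\lceil u/2\rceil.
\end{equation}

Given $x\in J$, assign to each $y\in J\setminus\{x\}$ one vertex of $x\cap y$,
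and group together the points that receive the same vertex.  This partitions
$J\setminus\{x\}$ into at most $r$ classes, the \emph{petals} of $x$.  Each
petal forms a star with $x$, and therefore has at most three points.

\begin{lemma}\label{lem:petals}
\textup{(a)} If $x\in U$, then no petal of $x$ contains two points of $U$ or
three points of $U\cup T$.

\textup{(b)} We have $u+3t\le 2r+5$.
\end{lemma}

\begin{proof}
(a) In the first case we could add a triple through $x$ to $M$.  In the second
we could add a quadruple through $x$ and discard the at most three triples it
meets, gaining at least $11-9$.

(b) Suppose that $|U\cup T|\ge 2r+6$.  Part~(a) gives $u\le r+1$, so we can
choose distinct points $x,y$ in one triple of $M$.  In any set of at least
$2r+2$ points of $J$, every point has a petal containing three of the others,
and so lies in a quadruple within that set.  Hence $U\cup T$ contains a
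quadruple through $x$ that avoids $y$, and then a quadruple through $y$
disjoint from the first.  Together they meet at most seven triples of $M$.
Exchanging those triples for the two quadruples gains at least $22-21$, a
contradiction.
\end{proof}

For $x\in U$, call a point $z\in T\cup Q$ \emph{$x$-spare} if the petal of $x$
containing $z$ also contains a point of $U$, or two points of $T$ other than
$z$.  Let $\sigma(x)$ and $\rho(x)$ be the numbers of $x$-spare points in $T$
and in $Q$, respectively.

\begin{lemma}\label{lem:count}
For every $x\in U$,
\[
  r\ge (u-1)+\frac{3t-\sigma(x)}{2}+\frac{4a-\rho(x)}{4}.
\]
\end{lemma}

\begin{proof}
Give weight $0$ to the $x$-spare points.  Give the other points of
$U\setminus\{x\}$, $T$ and $Q$ weights $1$, $\frac12$ and $\frac14$,
respectively.  The total weight is the right-hand side, so it suffices to show
that each petal of $x$ weighs at most $1$.  If a petal contains a point of
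$U$, then by Lemma~\ref{lem:petals}(a) its other points lie in $T\cup Q$, so
they are $x$-spare.  If it contains two points of $T$, then any third point
lies in $Q$ and is $x$-spare.  Every other petal weighs at most
$\frac12+\frac14+\frac14$.
\end{proof}

\section{The Triple Exchange}

By Lemma~\ref{lem:petals}(a), an $x$-spare point of $T$ shares its petal with
exactly one point of $U$ and with no other point of $T$.  In particular,
$\sigma(x)\le u-1$.  The next lemma says that, when $u$ is large, a triple of
$M$ contains on average at most about one $x$-spare point.

\begin{lemma}\label{lem:triple}
Let $P$ be a triple of $M$, and let $N$ be the number of pairs
$(x,z)\in U\times P$ such that $z$ is $x$-spare.  Then $N\le\max\{15,u+4\}$.
\end{lemma}

\begin{proof}
For each such pair draw an arc of colour $z$ from $x$ to the point $y\in U$ in
the petal containing $z$.  Then $\{x,y,z\}$ is a triple.  Arcs with the same
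tail have different colours and different heads.  Any two arcs of different
colours meet, as otherwise we could exchange $P$ for two triples.

Suppose that $N\ge16$ and $N\ge u+5$, and call the most frequent colour red.
The red arcs have distinct tails, and there are between $6$ and $u$ of them.
So at least five arcs are not red, and these occupy at least three different
unordered pairs $e_1,e_2,e_3$.  A red arc meets all three pairs, so they are
not pairwise disjoint and span at most five points.  Some red arc therefore
has its tail outside them, and its head $p$ lies in all three.

An arc that meets three different pairs through $p$ must contain $p$.  Thus
all red arcs contain $p$.  They occupy at least five different pairs, so all
other arcs contain $p$ too.  Now $p$ is the tail of at most three arcs and
every other point is the tail of at most one.  Hence $N\le u+2$, a
contradiction.
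\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $u=0$, then \eqref{eq:basic} gives $m\ge3r$.  For $u>0$ we claim that
\begin{equation}\label{eq:target}
  u+t\le r+2.
\end{equation}
If not, then Lemma~\ref{lem:count}, with its nonnegative last term dropped,
gives $\sigma(x)\ge 2u+3t-2r-2\ge t+4$ for every $x\in U$.  It follows that
$t\ge1$ and $u\ge t+5$, and that some triple of $M$ has $N\ge u(t+4)/t$.  This
number exceeds $u+4$, and it is at least $(t+5)(t+4)/t=t+9+20/t>15$, contrary
to Lemma~\ref{lem:triple}.  So \eqref{eq:target} holds, and \eqref{eq:basic}
gives
\[
  4r\le 4k+4a+4t+2u+2\le m+(u+t)+2\le m+r+4.\qedhere
\]
\end{proof}

\section{Improving the Constant via the Quadruple Exchange}

To pass $3r$ we use the term dropped above.  A quadruple is worth less than
four triples, and this prevents all of its points from being $x$-spare for
many $x$.  Put $K:=3\cdot5^{13}$.

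\begin{lemma}\label{lem:quad}
Let $P$ be a quadruple of $M$.  There are at most $K$ points $x\in U$ for
which all four points of $P$ are $x$-spare.
\end{lemma}

\begin{proof}
Suppose there are more.  Colour the points of $J$ independently and uniformly
with $0,1,2,3,4$.  Call such an $x$ \emph{good} if it has colour $0$ and the
petals of $x$ that meet $P$ are monochromatic, in distinct nonzero colours.
There are at most four such petals, so this event involves at most $13$ points
and has probability at least $5^{-13}$.  The expected number of good points
thus exceeds $3$.  Fix a colouring with four good points $x_1,x_2,x_3,x_4$.

No point of $P$ has colour $0$.  For each colour $i$ that appears on $P$, the
set $P_i$ of points of $P$ with colour $i$ lies in a single petal $S_i$ of
$x_i$, and all of $S_i$ has colour $i$.  The stars $S_i\cup\{x_i\}$ are
therefore pairwise disjoint.  Remove $P$ from $M$.  Since the points of $P_i$
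are $x_i$-spare, one of the following steps applies to each $i$.
\begin{itemize}
\item If $S_i$ contains a point $y\in U$, add $\{x_i,y\}\cup P_i$.  This gains
$3$ if $|P_i|=1$ and $11$ if $|P_i|=2$.
\item Otherwise $S_i$ consists of one point of $P$ and two points of $T$.  Add
$S_i\cup\{x_i\}$ and discard the at most two triples it meets.  This gains at
least $11-6$.
\end{itemize}
The result is a packing.  Step $i$ gains at least $3|P_i|$, so the value has
increased by at least $12-11$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $L:=k+a+t+u/2$, so that $L\ge r-\frac12$ by~\eqref{eq:basic}.  If
$u\le r/3$, then \eqref{eq:basic} and Lemma~\ref{lem:petals}(b) give
\[
  3m\ge 12L-(u+3t)-2u\ge \frac{28r}{3}-11,
\]
which suffices because $28/9>46/15$.

Now let $u>r/3$.  The petals of a point of $U$ cover $T\cup Q$, so
$3t+4a\le3r$ and hence $t,a<3u$.  By Lemmas~\ref{lem:triple}
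and~\ref{lem:quad},
\[
  \frac1u\sum_{x\in U}\sigma(x)\le\frac{t(u+15)}{u}\le t+45,
  \qquad
  \frac1u\sum_{x\in U}\rho(x)\le\frac{a(3u+K)}{u}\le 3a+3K.
\]
Averaging Lemma~\ref{lem:count} over $x\in U$ therefore yields
\[
  4u+4t+a\le 4r+3K+94.
\]
Combining this with \eqref{eq:basic} and Lemma~\ref{lem:petals}(b), we
conclude that
\[
  15m\ge 64L-4(4u+4t+a)-(u+3t)\ge 46r-12K-413.\qedhere
\]
\end{proof}

\end{document}
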